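\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\MCG}{{\rm MCG}}
\newcommand{\Fix}{{\rm Fix}}

\newtheorem{thm}{{\bf Theorem}}
\newtheorem{lem}[thm]{{\bf Lemma}}
\newtheorem{cor}[thm]{{\bf Corollary}}

\numberwithin{equation}{section}

\title[Fibered $2$-fold branched covers of large volume]
{Fibered $2$-fold branched covers of large volume from Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirose, Kalfagianni and Kin that every closed, connected, oriented $3$-manifold $M$ has $2$-fold branched covers which are hyperbolic surface bundles of large volume. The proof yields unbounded volume in each fixed fiber genus that is at least $2$ and at least the Heegaard genus of $M$.
\end{abstract}

\maketitle

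\section{Introduction}
\label{section_intro}

Let $M$ be a closed, connected, oriented $3$-manifold of Heegaard genus $g(M)$. A construction of Sakuma \cite{Sakuma} turns a Heegaard surface of $M$ into the fiber of a surface bundle over $S^1$ that is a $2$-fold branched cover of $M$. Hyperbolic covers of this kind were found by Brooks \cite{Brooks} in every genus at least $\max(2,g(M))$. Montesinos \cite{Montesinos} obtained such covers from open book decompositions, and Hirose, Kalfagianni and Kin \cite{HKK} developed his method to produce covers of large volume.

We fix some notation before stating their result. We write $\Sigma_{g,j}$ for the compact, connected, oriented surface of genus $g$ with $j$ boundary circles, and $\Sigma_g$ for $\Sigma_{g,0}$. For an element $f$ of the mapping class group $\MCG(\Sigma)$ of a surface $\Sigma$, the mapping torus is
$$T_f=\Sigma\times[-1,1]/_{(x,1)\sim(f(x),-1)}.$$
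Up to homeomorphism it depends only on the conjugacy class of $f$. A $3$-manifold is called hyperbolic if its interior has a complete hyperbolic metric of finite volume, and this volume is denoted by $\vol(\cdot)$.

\begin{thm}[{Hirose-Kalfagianni-Kin \cite[Theorem 2]{HKK}}]
\label{thm_HKK}
Suppose that $M$ contains a hyperbolic fibered knot of genus $g_0\ge2$. Given $g\ge g_0$ and $j\in\{1,2\}$, one can find hyperbolic $3$-manifolds $N_\ell$ $(\ell\in\NN)$ with the following properties.
\begin{itemize}
\item[(a)] Each $N_\ell$ fibers over $S^1$ with fiber $\Sigma_{2g+j-1}$.
\item[(b)] Each $N_\ell$ is a $2$-fold cover of $M$ branched over a link of $2j$ components.
\item[(c)] $\frac12\,g<\vol(N_\ell)<\vol(N_{\ell+1})$ for all $\ell\in\NN$.
\end{itemize}
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm_HKK}. We return from open books to Heegaard splittings and prove the following stronger statement.

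\begin{thm}
\label{thm_main}
Let $M$ be a closed, connected, oriented $3$-manifold, and let $g,j\ge1$ be integers with $2g+j-1\ge g(M)$. For every $C>0$ there is a hyperbolic $3$-manifold $N$ such that
\begin{itemize}
\item[(a)] $N$ fibers over $S^1$ with fiber $\Sigma_{2g+j-1}$,
\item[(b)] $N$ is a $2$-fold cover of $M$ branched over a link of $2j$ components, and
\item[(c)] $\vol(N)>C$.
\end{itemize}
\end{thm}

Sakuma's monodromy is a product of two reflections, one for each handlebody. Conjugating a reflection by Dehn twists about meridians of its handlebody gives another reflection, so the new bundle is still a branched cover of $M$. We twist about many \emph{pants decompositions}. The link formed by the twisting curves then has as many components as we like. It is easily seen to be hyperbolic, because every essential curve in a pair of pants is parallel to the boundary.

The three facts from hyperbolic geometry that we quote, namely hyperbolization, hyperbolic Dehn filling and a volume bound by the number of cusps, are also used in \cite{HKK}. We do not need the other ingredients of that proof: the extension of Fathi's theorem on filling orbits, the dynamics on the curve graph, pseudo-Anosov stabilizations of open books, equivariant surgery, and effective volume estimates.

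Several ideas below come from earlier work. The description of the covers by reflections is Sakuma's, in the form given by Koda and Sakuma \cite[Theorem 9.1]{KS}. Twists about doubled arcs are used in \cite{Montesinos, HKK}. Drilling curves out of fibers to obtain hyperbolic bundles goes back to Long and Morton \cite{LM}, and Agol \cite{Agol} studied link complements in mapping tori that decompose along pairs of pants. Forcing large volume by stacking curves on parallel surfaces and counting cusps appears in Baker \cite{Baker} and in Reid \cite{Reid}, who follows Kalfagianni and Purcell. Theorem \ref{thm_pants} below is a variant of these constructions.

Following \cite{HKK}, let $\mathcal D_p(M)$ be the set of $f\in\MCG(\Sigma_p)$ for which $T_f$ is a $2$-fold cover of $M$ branched over a link. Theorem \ref{thm_main} has the following consequence.

\begin{cor}
\label{cor_fixed}
For every $p\ge\max(2,g(M))$, the volumes of the mapping tori of the pseudo-Anosov elements of $\mathcal D_p(M)$ are unbounded.
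\end{cor}

Question 4 of \cite{HKK} asks whether this holds for large $p$. Baker, Futer, Purcell and Schleimer \cite{BFPS} treated $S^2\times S^1$, and Oakley \cite{Oakley} gave a positive answer for every $M$ and all sufficiently large even $p$. We compare Corollary \ref{cor_fixed} with these results in Section \ref{section_fixed}.

\section{Pants decompositions and volume}
\label{section_pants}

In this section $\Sigma=\Sigma_p$ with $p\ge2$. A \emph{pants decomposition} $P$ of $\Sigma$ is a family of disjoint simple closed curves that cuts $\Sigma$ into pairs of pants. It consists of $3p-3$ essential curves, no two of which are homotopic. We write $\tau_P$ for the product of the right-handed Dehn twists about its curves. Two pants decompositions \emph{share no curve} if no curve of one is isotopic to a curve of the other. Curves are unoriented, and we recall that homotopic essential simple closed curves are isotopic.

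We use the following classical results. In the first three, $X$ is a compact, connected, orientable $3$-manifold whose boundary consists of $q\ge1$ tori.

\begin{itemize}
\item[(H)] (Thurston \cite{ThurstonSurvey}.) If $X$ is irreducible and not Seifert fibered, and every embedded incompressible torus in $X$ is boundary parallel, then $X$ is hyperbolic.

\item[(D)] (Thurston \cite{ThurstonNotes}; see also \cite{NZ}.) Let $X$ be hyperbolic and $\varepsilon>0$. After excluding finitely many slopes on each boundary torus, every closed manifold obtained from $X$ by Dehn filling is hyperbolic, with volume greater than $\vol(X)-\varepsilon$.

\item[(A)] (Adams \cite{Adams}.) If $X$ is hyperbolic, then $\vol(X)\ge q\,v_3$, where $v_3=1.0149\dots$. In particular $\vol(X)>q$.

\item[(W)] (Waldhausen \cite[Proposition 3.1, Corollary 3.2]{Waldhausen}.) Let $S$ be a closed orientable surface of positive genus, and let $G\subset S\times[0,1]$ be a properly embedded system of incompressible surfaces with $\partial G\subset S\times\{1\}$. After an isotopy fixing $S\times\{0,1\}$, the projection to $S$ embeds each component of $G$. In particular, a closed component of $G$ is parallel to $S\times\{1\}$.
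\end{itemize}

\begin{thm}
\label{thm_pants}
Let $h\in\MCG(\Sigma)$, let $P_1,\dots,P_m$ be pants decompositions of $\Sigma$ with $m\ge2$, and put $P_0=h(P_m)$. Suppose that $P_{i-1}$ and $P_i$ share no curve for $i=1,\dots,m$. If $|n_1|,\dots,|n_m|$ are all sufficiently large, then the mapping torus of
$$f=\tau_{P_m}^{n_m}\cdots\tau_{P_1}^{n_1}\,h$$
is hyperbolic, and $\vol(T_f)>m(3p-3)$.
\end{thm}

\begin{proof}
Choose $-1<t_1<\dots<t_m<1$ and place $P_i$ on the fiber $S_i=\Sigma\times\{t_i\}$ of $T_h$. These curves form a link $L$ with $m(3p-3)\ge6$ components. Let $X$ be its exterior. We identify the interior of $X$ with $T_h\setminus L$.

The fibers $S_1,\dots,S_m$ cut $T_h$ into $m$ copies of $\Sigma\times[0,1]$, which we call \emph{blocks}. The two ends of a block are different fibers, since $m\ge2$. In product coordinates they carry $P_{i-1}$ and $P_i$ for some $i\in\{1,\dots,m\}$, where $i=1$ corresponds to the block containing $\Sigma\times\{\pm1\}$. The hypothesis therefore gives the following property.
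\begin{itemize}
\item[$(*)$] Distinct components of $L$ on the boundary of a block are not homotopic in that block.
\end{itemize}

\medskip
\noindent{\bf Claim 1.} $X$ is hyperbolic.
\medskip

\noindent Proof of Claim 1.
A sphere in $X$ bounds a ball in the irreducible manifold $T_h$. This ball misses $L$, as no component of $L$ is null-homotopic in $T_h$. Hence $X$ is irreducible.

Let $T$ be an incompressible torus in the interior of $X$. The surface $Y=X\cap(S_1\cup\dots\cup S_m)$ is a union of pairs of pants, each of which is $\pi_1$-injective in $T_h$ and hence in $X$. By the usual innermost disk argument, we may isotope $T$ to be transverse to $Y$ with every curve of $T\cap Y$ essential in both $T$ and $Y$. The intersection is not empty, since the fundamental group of a block contains no $\mathbb Z^2$. Thus $Y$ cuts $T$ into annuli, each properly embedded in a block.

A curve of $T\cap Y$ is essential in a pair of pants, so it is parallel in its fiber to a unique component of $L$. Call this component its \emph{label}. The two boundary curves of each annulus are homotopic in a block, so by $(*)$ they have the same label. Since $T$ is connected, all curves of $T\cap Y$ have the same label $c$. They therefore lie in a single fiber $S_i$, in the interior of an annular neighborhood $A\subset S_i$ of $c$ with $A\cap L=c$.

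It follows that the annuli lie in the two blocks adjacent to $S_i$ and have all their boundary on $S_i$. They are incompressible in these blocks because $c$ is essential. Apply (W) in both blocks. The isotopy fixes $L$, and afterwards each annulus projects homeomorphically onto an annulus of $S_i$ with boundary in $A$. This annulus is contained in $A$, since $S_i$ is not a torus. So $T$ lies in the interior of a solid torus $U=A\times J$, where $J$ is a closed interval about $t_i$ that does not reach the neighboring fibers. The link $L$ meets $U$ only in its core $c$, and so $U\cap X$ is the product of a torus and an interval. By (W) again, $T$ is boundary parallel.

Finally, a Seifert fibered space with at least four boundary tori contains an incompressible torus that is not boundary parallel: take the preimage of a curve in the base that encloses two boundary circles. Hence $X$ is not Seifert fibered, and Claim 1 follows from (H).
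\medskip

The manifold $T_f$ is obtained by cutting $T_h$ along each $S_i$ and regluing by $\tau_{P_i}^{n_i}$. This is the Dehn surgery on $L$ with slope $\mu\pm n_i\lambda$ on each curve of $P_i$, where $\mu$ is the meridian and $\lambda$ is the longitude lying in the fiber. These slopes avoid any given finite set once the $|n_i|$ are large. By Claim 1 and (A) we have $\vol(X)>m(3p-3)$, so the theorem follows from (D).
\end{proof}

\section{Curves on handlebodies and Heegaard splittings}
\label{section_handlebodies}

In this section we recall Sakuma's construction and find the pants decompositions to which Theorem \ref{thm_pants} will be applied. We fix $F=\Sigma_{g,j}$ with $g,j\ge1$, and put $p=2g+j-1$.

\subsection{Reflections of handlebodies}

The double $DF$ of $F$ is a closed surface of genus $p$. Let $\iota$ be the involution that exchanges its two halves. It reverses orientation, and its fixed set is $\partial F$. Consider
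$$H=DF\times[0,1]/_{(x,0)\sim(\iota(x),0)},\qquad \partial H=DF\times\{1\}=DF.$$
The two copies of $F\times[0,1]$ in $H$ are joined along $F\times\{0\}$. Thus $H$ is $F\times[-1,1]$ with each annulus of $\partial F\times[-1,1]$ folded in half along its core. Folding does not change the homeomorphism type, so $H$ is a handlebody of genus $p$.

Let $V$ be a handlebody of genus $p$. We call an involution $r$ of $\partial V$ a \emph{reflection of $V$} if some homeomorphism $V\to H$ conjugates $r$ to $\iota$ on the boundary. Clearly $V$ has a reflection. The definition also shows that
\begin{itemize}
\item[(R)] if $r$ is a reflection of $V$ and $a$ is a homeomorphism of $\partial V$ that extends over $V$, then $ara^{-1}$ is a reflection of $V$.
\end{itemize}
A pants decomposition of $\partial V$ is \emph{adapted} to $(V,r)$ if each of its curves is $r$-invariant and bounds a disk in $V$.

\begin{lem}
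\label{lem_adapted}
Let $r$ be a reflection of $V$, and let $\mathcal C$ be a finite set of simple closed curves on $\partial V$. There is a pants decomposition adapted to $(V,r)$ none of whose curves is isotopic to a member of $\mathcal C$.
\end{lem}

\begin{proof}
We may assume that $(V,r)=(H,\iota)$. The double $D\alpha$ of a properly embedded arc $\alpha\subset F$ is $\iota$-invariant, and it bounds the disk in $H$ that is the image of $D\alpha\times[0,1]$. Since $\chi(F)<0$, there are disjoint essential arcs $\alpha_1,\dots,\alpha_{3p-3}$ that cut $F$ into hexagons. Each hexagon doubles to a pair of pants. So for any homeomorphism $\phi$ of $F$ and any $n$, the curves $D(\phi^n(\alpha_i))$, $1\le i\le 3p-3$, form an adapted pants decomposition.

Take $\phi$ to be pseudo-Anosov, which is possible since $g\ge1$ \cite{ThurstonSurfaces}. Such a map has no periodic isotopy class of essential arcs, where endpoints may move along $\partial F$. Hence, for each $i$, the arcs $\phi^n(\alpha_i)$ $(n\in\NN)$ are pairwise non-isotopic. So are their doubles: in a hyperbolic metric on $F$ with geodesic boundary, the arcs are isotopic to distinct geodesic arcs orthogonal to $\partial F$, and these double to distinct closed geodesics. As $\mathcal C$ is finite, any sufficiently large $n$ gives the required pants decomposition.
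\end{proof}

\subsection{Branched covers from Heegaard splittings}

The next lemma is due to Sakuma \cite{Sakuma}; see also \cite[Theorem 9.1]{KS}. We include its proof.

\begin{lem}
\label{lem_Sakuma}
Let $M=V\cup_\Sigma W$ be a Heegaard splitting of genus $p$, and let $r$ and $s$ be reflections of $V$ and $W$ respectively. Then $T_{rs}$ is a $2$-fold cover of $M$ branched over a link of $2j$ components.
\end{lem}

\begin{proof}
By the definition of a reflection, $M$ is obtained from $\Sigma\times[0,1]$ by the identifications
\begin{equation}
\label{eq_M}
(x,0)\sim(r(x),0),\qquad (x,1)\sim(s(x),1).
\end{equation}
The map $u(x,t)=(r(x),-t)$ of $\Sigma\times[-1,1]$ sends the identified points $(x,1)$ and $(rs(x),-1)$ to the identified points $(r(x),-1)$ and $(s(x),1)$. So it defines an involution of $T_{rs}$. This involution exchanges $\Sigma\times(0,1)$ with $\Sigma\times(-1,0)$, and it acts as $r$ on $\Sigma\times\{0\}$ and as $s$ on $\Sigma\times\{1\}$. By \eqref{eq_M}, its quotient is $M$. Its fixed set is the union of $\Fix(r)\times\{0\}$ and $\Fix(s)\times\{1\}$. This set consists of $2j$ circles, and near each of them $u$ is a rotation by $\pi$.
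\end{proof}

\section{Proofs of Theorems \ref{thm_HKK} and \ref{thm_main}}
\label{section_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $p=2g+j-1\ge2$. Since $p\ge g(M)$, stabilization gives a Heegaard splitting $M=V\cup_\Sigma W$ of genus $p$. Choose reflections $r$ of $V$ and $s$ of $W$, and an integer $k\ge\max(2,C)$. Applying Lemma \ref{lem_adapted} repeatedly, we find pants decompositions $P_1,\dots,P_k$ adapted to $(V,r)$ and $Q$ adapted to $(W,s)$ such that any two of them share no curve. For $n\in\NN$, set
$$a_i=\tau_{P_i}^{\,n},\qquad a=a_1a_2\cdots a_k,\qquad b=\tau_Q^{\,n},\qquad f_n=(a\,r\,a^{-1})(b^{-1}s\,b).$$

\medskip
\noindent{\bf Claim 1.} For every $n$, the $\Sigma_p$-bundle $T_{f_n}$ is a $2$-fold cover of $M$ branched over a link of $2j$ components.
\medskip

\noindent Proof of Claim 1.
A Dehn twist about the boundary of a disk in a handlebody extends over the handlebody. Thus $a$ extends over $V$ and $b$ extends over $W$. By (R), $ara^{-1}$ is a reflection of $V$ and $b^{-1}sb$ is a reflection of $W$. Now apply Lemma \ref{lem_Sakuma}.

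\medskip
\noindent{\bf Claim 2.} For large $n$, the manifold $T_{f_n}$ is hyperbolic and $\vol(T_{f_n})>C$.
\medskip

\noindent Proof of Claim 2.
The involution $r$ reverses orientation and preserves each curve of $P_i$, so $ra_i^{-1}=a_ir$ up to isotopy. Likewise $b^{-1}s=sb$. Therefore
$$f_n=a_1\cdots a_{k-1}\,a_k^2\,a_{k-1}\cdots a_1\,(rs)\,b^2,$$
which is conjugate to
$$b^2\,a_1\cdots a_{k-1}\,a_k^2\,a_{k-1}\cdots a_1\,(rs).$$
This has the form considered in Theorem \ref{thm_pants}, with $h=rs$, with exponents $n$ or $2n$, and with the $2k$ pants decompositions
$$P_1,\ \dots,\ P_{k-1},\ P_k,\ P_{k-1},\ \dots,\ P_1,\ Q.$$
Consecutive terms share no curve. It remains to compare the first term with the image of the last under $h$. We have $P_1=r(P_1)$ and $h(Q)=r(Q)$, and these share no curve because $P_1$ and $Q$ share none. By Theorem \ref{thm_pants}, for large $n$ the manifold $T_{f_n}$ is hyperbolic with volume greater than $2k(3p-3)>C$.
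\medskip

By Claims 1 and 2, we may take $N=T_{f_n}$ for any large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_HKK}]
Two fiber surfaces of the knot split $M$ into two copies of $\Sigma_{g_0,1}\times[0,1]$, which are handlebodies of genus $2g_0$. Hence $g(M)\le2g_0\le2g+j-1$, and Theorem \ref{thm_main} applies. We obtain $N_1$ by taking $C=\frac12\,g$, and then $N_{\ell+1}$ by taking $C=\vol(N_\ell)$.
\end{proof}

\section{Fibers of fixed genus}
\label{section_fixed}

\begin{proof}[Proof of Corollary \ref{cor_fixed}]
Write $p=2g+j-1$ with $g\ge1$ and $j\in\{1,2\}$. Theorem \ref{thm_main} gives elements $f\in\mathcal D_p(M)$ for which $T_f$ is hyperbolic of arbitrarily large volume. They are pseudo-Anosov by the Nielsen-Thurston classification \cite{ThurstonSurfaces}, since periodic and reducible classes have non-hyperbolic mapping tori.
\end{proof}

The earlier route to this conclusion for an arbitrary $M$ passes through fibered knots. Oakley \cite{Oakley}, extending \cite{BFPS}, constructs hyperbolic fibered knots in $M$ of fixed genus and unbounded volume. He uses simple $3$-fold branched covers, subsurface projections, the Masur-Minsky distance formula and Brock's volume estimate. Branched covers are then obtained from \cite[Theorem 10]{HKK}, whose proof builds on that of Theorem \ref{thm_HKK}. The argument above does not produce such knots. On the other hand, it uses none of these tools, and it covers both parities of $p$ throughout the range $p\ge\max(2,g(M))$ of Brooks' theorem.

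\end{document}
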